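# Learning latent tree models without nonsingularity: Noise removes the parity barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Provable algorithms for latent tree models with more than two states rely on nonsingular transition matrices or similar conditions. Without such conditions, learning is as hard as learning parity with noise. We show that a constant amount of noise on each edge removes this barrier. For every $\alpha>0$, a latent tree model with $n$ vertices, a fixed alphabet and transition probabilities bounded below can be learned in total variation in time $\exp(O(n^\alpha))$. The tree is unknown, and we assume nothing about ranks, identifiability or the Kesten–Stigum bound. The same holds for Markov random fields with bounded interactions and arbitrary hidden variables on unknown graphs of bounded degree and treewidth.

## 1 Introduction

**Background.** In a latent tree model, a Markov chain runs along the edges of an unknown tree and only some vertices are observed. There are two basic tasks: to estimate the model from independent samples, and to infer the hidden states. The algorithms of Mossel [Mos04], Daskalakis, Mossel and Roch [DMR11], and Mossel, Roch and Sly [MRS13] alternate between them. They estimate the states at the roots of the subtrees found so far, and use these estimates to find the next level. In [MRS13] the hidden-state estimator is made robust to inexact parameters. All of this work uses an eigenvector of the transition matrices whose eigenvalue is bounded away from zero.

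**The parity barrier.** Cryan, Goldberg and Goldberg [CGG01] learned all two-state models in polynomial time, and conjectured that their approach extends to larger alphabets. Mossel and Roch [MR06] learned models whose determinants are bounded away from $0$ and $1$. They also observed that singular four-state models encode parity with noise, for which the best known algorithm takes time $2^{O(n/\log n)}$ [BKW03]. They identified singular matrices of rank greater than one as the source of hardness.

Singular models are not exotic. They arise whenever there are more hidden states than observed ones. They can also transmit information through arbitrarily deep trees while all pairwise correlations between distant leaves vanish [Mos01, KM22]. The hard instance of [MR06], however, has a second feature: its partial sums are passed on without error. One may ask which of the two features is responsible.

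**Our contributions.** We show that singularity alone does not produce this hardness. If all transition probabilities are bounded below, the observed distribution can be learned in time $\exp(O(n^\alpha))$ for every $\alpha>0$. Mixing a transition matrix with the uniform one does not increase its rank on mean-zero vectors, so the hypothesis is not a disguised nonsingularity condition. We know of no earlier subexponential algorithm for this class.

In such models the tree is not identifiable, and the functions of a subtree that matter higher up cannot be read off from the law of that subtree. Our main tool is an expansion showing that these functions depend on few approximately sufficient statistics.

**Further related work.** The two-state bounds were improved in [CDDK22] for Ising models without external field. Hidden Markov models are learnable under rank conditions [HKZ12] or with conditional samples [KKMZ23]. Latent graphs with cycles were treated under girth and correlation decay assumptions in [AV13]. For general bounded-degree graphs, hidden variables make even testing hard [BMV08]. See [RDKL26] for random hierarchy models on a known tree, and [Coh26] for learning the tree of a quantum state.

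Several devices below are borrowed. Describing all small cuts by a few guessed elements and a partition goes back, for exact integer-valued cut functions, to [BPP+25, OS26]. Section 4 develops an approximate version for distributions. We also use iterative compression [RSV04], random ball carving [CKR04], barycentric spanners [AK08], the elliptical potential argument [APS11], and the counting argument behind statistical query bounds [BFJ+94].

### 1.1 Definitions

Fix constants $q,\Delta,w$ and $\delta>0$.

**Definition 1 (Latent model).** Let $G$ be a graph with $n$ vertices, degrees at most $\Delta$ and treewidth at most $w$. Spins $s_v\in[q]$ have law proportional to
$$\prod_v\psi_v(s_v)\prod_{uv\in E(G)}\psi_{uv}(s_u,s_v),$$
where all potentials take values in $[\delta,1]$. An arbitrary subset of the spins is observed.

This includes every Markov model on a binary tree whose root and transition probabilities are at least $\delta$. The matrices may differ from edge to edge.

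An *estimate of $P$ with error $\varepsilon$* is a distribution $\tilde P$ with $\|P-\tilde P\|_1\le\varepsilon$. It comes with procedures that sample from it and evaluate its probabilities up to a factor $1\pm\varepsilon$.

### 1.2 Results

**Theorem 1 (Main result).** For every $\alpha>0$ there are $c>0$ and an algorithm with the following property. Its input is $n$ and independent samples of the observed spins of a latent model with unknown graph and potentials. For large $n$, with probability at least $1-e^{-n^c}$, it returns an estimate of the observed distribution with error $e^{-n^c}$. The algorithm and the returned procedures run in time $\exp(O(n^\alpha))$.

**Corollary 2 (Hidden state inference).** Suppose the training samples also reveal the spin at one further vertex, such as the root. Then in the same time one can learn its posterior distribution given the observed spins, with average $\ell^1$ error $O(e^{-n^c})$.

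This follows by applying Theorem 1 to the joint law.

**Remark (Polynomial time is impossible for statistical queries).** Add constant noise to every step of the parity chain of [MR06]. This gives four-state trees on $m$ leaves with densities $1+\lambda\chi_J$ relative to the uniform law. Here $\chi_J$ is the parity of an arbitrary set $J$ of $\lfloor\log_2m\rfloor$ leaves, and $\lambda\ge m^{-2}$. By Parseval's identity, a bounded query of tolerance $\tau$ distinguishes at most $\tau^{-2}$ of them from the uniform law. So reaching error $m^{-3}$ with inverse polynomial tolerance takes $m^{\Omega(\log m)}$ queries.

### 1.3 Proof Overview

*Expansion (Section 3).* Take two models on the same tree at small divergence, and approximately sufficient statistics for the first. Then the second is a combination of measures that depend on few of these statistics. To prove this, we amplify the part of each message that the statistics miss. Noise keeps a Gram matrix entrywise positive under amplification, and this bounds the hidden directions by the visible one.

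*Finding the cuts (Section 4).* The sides of the tree edges cannot be enumerated. We list instead a small family of partitions, such that each side is a union of parts in one of them. The parts are nearly independent, and each has approximately bounded rank.

*Features (Section 5).* From these partitions we compute a list of functions whose span approximately contains the density of every nearby model. In particular, it approximately contains the conditional laws given any typical outside configuration.

*Learning (Section 6).* We split the variables into nearly independent small groups, compute the features of each group recursively, and solve a convex regression.

## 2 Tree Networks

Throughout, $n$ is large, and $C,c$ denote positive constants that may change from line to line. We write $O^*(K)$ for a quantity at most $n^{o(1)}K$, uniformly over models with the given constants. The parameters $K$ and $E$ are at least $1$.

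### 2.1 Basic properties

**Definition 2 (Network).** Let $T$ be a tree with at most $n$ vertices and degrees at most $3$. Each edge $e$ has a hidden state $X_e$ and each vertex $v$ has an observed symbol $Z_v$, in alphabets of size at most $q$. A *network* is a law
$$P(z)\propto\sum_x\prod_v\Phi_v\big(z_v;(x_e)_{e\ni v}\big),\qquad \Phi_v\in[\delta,1].$$

A vertex with a one-letter alphabet is unobserved. The algorithm ignores such vertices. Marginals and conditional laws of networks are networks on $T$. So are products of two networks, with worse constants.

**Lemma 1.** The observed law of a latent model is a network on $O(n)$ vertices, with different constants $q,\delta$.

*Proof.* Let $\psi$ be a matrix with $m$ rows and entries in $[\delta,1]$, and put $N=(1-\delta/2)I+\frac{\delta}{2m}\mathbf 1\mathbf 1^\top$. Then $\psi=N(N^{-1}\psi)$, and both factors have entries in $[\delta/2m,2]$.

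By [DO95], the vertices of $G$ can be partitioned into bags of bounded size, indexed by a tree, so that every edge lies in a bag or joins adjacent bags. We may take this tree to have bounded degree. Factor the interaction between adjacent bags as above, and sum out the hidden spins. Each bag now carries an array with boundedly many indices and entries bounded above and below. Factor it repeatedly until each factor has at most three hidden indices and one observed index. ∎

Write $P_A$ for the marginal on $A$, and $r_{A,B}=P_{A\cup B}/(P_A\otimes P_B)$ for disjoint sets $A,B$. Let $\partial W$ be the set of edges leaving $W$.

**Lemma 2.** Let $P$ be a network.

(a) Conditioning on the states of $t$ edges changes $P(z)$ by a factor at most $C^t$. If deleting $t$ edges separates $A$ from $B$, then $C^{-t}\le r_{A,B}\le C^t$, and $r_{A,B}$ has rank at most $q^t$.

(b) There is $\theta<1$ such that, if $A$ and $B$ lie in subtrees $V$ and $W$ at distance $\ell\ge1$, then
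$$|r_{A,B}-1|\le C\theta^\ell\,\|P(X_{\partial W}\mid z_B)-P(X_{\partial W})\|_1.$$

*Proof.* Changing one edge state changes a weight by a factor at most $\delta^{-2}$. So, given any observations, each value $x$ of $t$ edge states has probability at least $C^{-t}$. Part (a) follows from Bayes' rule and
$$r_{A,B}=\sum_xP(x\mid z_A)P(x\mid z_B)/P(x).\tag{1}$$
The edge states on the path from $W$ to $V$ form a Markov chain with transition probabilities at least $c$. Doeblin's contraction gives (b). ∎

Fix a binary hierarchy of subtrees of $T$, called *pieces*. Its root is $T$. Each piece $V$ with two or more vertices is split along an edge into children $V',V''$. We can arrange depth $O(\log n)$ and $|\partial V|\le4$. To do so, cut an edge that balances the vertices, except when $|\partial V|=4$, in which case cut an edge that separates the boundary edges into two pairs.

### 2.2 Moments of density ratios

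For a signed measure $\mu$, put $\|\mu\|_{u,Q}=\|\mu/Q\|_{L^u(Q)}$. Call $P$ and $Q$ *$K$-close* if
$$\log\mathbb E_Q(P/Q)^v=O^*(K)\quad\text{for every fixed real }v.$$
By Hölder's inequality, this relation is symmetric and transitive, and it gives $\|\mu\|_{u',P}\le e^{O^*(K)}\|\mu\|_{u,Q}$ for fixed $u'<u$. It also implies that the affinity $\sum_z\sqrt{P(z)Q(z)}$ is at least $e^{-O^*(K)}$.

Call a positive distribution $Q$ *tame* if its one-vertex probabilities are at least $c$ and its ratios satisfy
$$\mathbb E_{Q_A}\,r_{A,B}(Z_A,z_B)^v\le C_v$$
for every real $v$, all $A,B$ separated by at most four edges, and all $z_B$. Networks are tame.

**Lemma 3.** Tame distributions $P,Q$ with affinity at least $e^{-K}$ are $K$-close. If both are networks, then $\|P_V\|_{4,Q_V}\le C$ for all pieces $V$ outside a set of size $O^*(K)$.

*Proof.* Fix $v\ge1$ and a small $\xi>0$. Constants may depend on both. Let $\mathcal E$ be an event determined inside a piece $W$. By tameness and Hölder's inequality, under any conditioning outside $W$,
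$$Q(\mathcal E)^{1+\xi/4}/C\le Q(\mathcal E\mid\cdot)\le C\,Q(\mathcal E)^{1-\xi/4},\tag{2}$$
and likewise for $P$. Put $f_A=P_A/Q_A$ and $b_W=\max_{A\subseteq W}Q(f_A>n^\xi)$.

Fix a depth, and reveal in turn the maximizing events of the pieces at that depth with $b_W\ge1/n$. By (2), each has conditional probability at most $Cn^{\xi/4}b_W$ under $Q$, and at least $n^{3\xi/4}b_W/C$ under $P$. So the affinity is at most $\prod(1-b_W)$. Summing over depths, $\sum_Wb_W=O(K\log n)$.

Given $z$, process the pieces with children before parents. If the surviving vertices $A$ of the current piece satisfy $f_A>n^\xi$, *mark* the piece and delete $A$. Single vertices are never marked. Let $\mathcal E$ be the event that exactly $W_1,\dots,W_t$ are marked. Sets deleted after the $i$-th lie outside $W_i$, so (2) gives $Q(\mathcal E)\le\prod_iCb_{W_i}^{1-\xi}$.

Divide each deleted set between the two children of its piece. With the final survivors, this gives $2t+1$ sets. On $\mathcal E$ each has $f\le n^\xi$, and each is separated from all later ones by at most four edges. Let $P^\circ,Q^\circ$ be the products of the marginals on these sets. Integrating the sets in order shows that $P/P^\circ$ under $P^\circ$, and $Q/Q^\circ$ under $Q^\circ$, have each fixed moment at most $C^{t+1}$. With $f=P/Q$ and $u=v/\xi$, Cauchy–Schwarz gives
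$$\mathbb E_Q[f^u;\mathcal E]\le n^{v(2t+1)}\sum_z\Big(\frac P{P^\circ}\Big)^u\Big(\frac Q{Q^\circ}\Big)^{1-u}\sqrt{P^\circ Q^\circ}\le n^{v(2t+1)}C^{t+1}.$$
Now use $\mathbb E_Q[f^v;\mathcal E]\le Q(\mathcal E)^{1-\xi}\,\mathbb E_Q[f^u;\mathcal E]^\xi$ and sum over the marked families:
$$\mathbb E_Qf^v\le Cn^{\xi v}\exp\Big(Cn^{2\xi v}\sum_Wb_W^{1-2\xi}\Big)\le\exp\big(n^{(2v+3)\xi}K\big).$$
Since $\xi$ is arbitrary, the positive moments are bounded as required. Exchanging $P$ and $Q$ gives the negative ones.

For networks, conditioning outside a piece changes probabilities by a bounded factor. So we may replace the threshold $n^\xi$ by a large constant, and again $\sum_Wb_W=O(K\log n)$. Run the marking inside $V$. On $\mathcal E$ we have $f_V\le C^{t+1}$, and $Q(\mathcal E)\le\prod_iCb_{W_i}$. Hence $\mathbb E_Qf_V^4\le C\exp(C\sum_{W\subseteq V}b_W)$. The last sum exceeds $1$ for only $O(K\log^2n)$ pieces $V$. ∎

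For a partition $\mathcal P$ of the vertices and a set $A$, the *total correlation* is
$$\mathrm{TC}(A)=\sum_{b\in\mathcal P}H(Z_{A\cap b})-H(Z_A).$$
It decreases when $A$ shrinks or $\mathcal P$ is coarsened. If $A$ and $B$ are separated by one edge, then $\mathrm{TC}(A\cup B)\le\mathrm{TC}(A)+\mathrm{TC}(B)+\log q$. For the states $X$ of $t$ edges we have
$$\sum_bI(Z_{A\cap b};X)\le I(Z_A;X)+\mathrm{TC}(A)\le t\log q+\mathrm{TC}(A).\tag{3}$$
Call $\mathcal P$ *$K$-soft* if $T$ can be cut into at most $K$ subtrees, each with $\mathrm{TC}\le C$.

**Lemma 4.** If $\mathcal P$ is $K$-soft for a network $P$, then $P$ is $K$-close to $Q=\bigotimes_{b\in\mathcal P}P_b$.

*Proof.* Let $A,B$ be separated by at most four edges with states $X$, and suppose $\mathrm{TC}(A)\le C$. For a part $b$, the ratio $r_{A\cap b,B\cap b}$ is bounded above and below, and has mean $1$ given $z_B$. By (1) and Pinsker's inequality, its $v$-th moment given $z_B$ is at most $1+C_vI(Z_{A\cap b};X)$. By (3), the product of these moments over $b$ is bounded.

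Let $Q^\circ=\bigotimes_{V,b}P_{V\cap b}$, where $V$ ranges over the subtrees in the definition of softness. Any four edges lie in at most four of these subtrees, so the previous paragraph shows that $Q^\circ$ is tame. Since $\mathrm{KL}(P\|Q^\circ)\le CK$, Lemma 3 shows that $P$ and $Q^\circ$ are $K$-close. Finally, remove the subtrees one at a time, each joined to the remainder by one edge. The same estimate gives $\mathbb E_{Q^\circ}(Q/Q^\circ)^v\le C_v^K$. ∎

## 3 Expanding One Network Around Another

### 3.1 Nested statistics

Fix a network $P$. Statistics $\varphi_V=\varphi_V(z_V)$, indexed by the pieces, are *nested* if $\varphi_V$ is a function of $(\varphi_{V'},\varphi_{V''})$ and is the identity on single vertices. Put $r_V=r_{V',V''}$, and let $\hat r_V$ be the corresponding ratio for the pair $(\varphi_{V'},\varphi_{V''})$. Both lie in $[1/C,C]$.

The statistics have *defect* $\eta$ if $\mathbb E_{P_{V'}\otimes P_{V''}}|r_V-\hat r_V|\le\eta$ for all $V$. We always assume $\eta\le n^{-A}$ for a sufficiently large constant $A$.

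Define $\hat P_V=\hat r_V\,\hat P_{V'}\otimes\hat P_{V''}$, with $\hat P_V=P_V$ on single vertices, and put $\hat P=\hat P_T$. By induction, $\varphi_V$ has the same law under $\hat P_V$ and $P_V$, and the marginal of $\hat P_W$ on a subpiece $V$ is $\hat P_V$. Moreover,
$$\|P_V-\hat P_V\|_1\le n^C\eta,\qquad \mathbb E_P(P_V/\hat P_V)^v\le C\quad(|v|\le8).\tag{4}$$
The first bound follows by induction on height. For the second, call $W$ bad if $|\log(r_W/\hat r_W)|>1/n$. If there are $t$ minimal bad pieces, then there are $O(t\log n)$ bad pieces, so $|\log(P_V/\hat P_V)|\le1+Ct\log n$. By Lemma 2, any $t$ disjoint pieces are all bad with probability at most $(Cn\eta)^t$. A union bound gives the claim.

Let $\mathsf E_V$ be the operator on measures that resamples $z_V$ from $\hat P_V$ given $\varphi_V$. It is an orthogonal projection for $\|\cdot\|_{2,\hat P_V}$. For a second network $P'$ on $T$, let $P'_{V,x}$ be the law of $Z_V$ given $X_{\partial V}=x$.

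**Theorem 3 (Expansion).** Let $P'$ be $K$-close to $P$, and let $E\ge K$. There is $k=O^*(E)$ such that $P'$ is within $e^{-E}$, in $\|\cdot\|_{2,\hat P}$, of a linear combination of measures
$$\bigotimes_i\mathsf E_{V_i}P'_{V_i,x_i}.$$
In each term, the $V_i$ are at most $k$ pieces that partition $T$. The absolute values of the coefficients sum to at most $e^k$.

### 3.2 Proof of Theorem 3

Norms on a piece $V$ are $\|\cdot\|_{2,\hat P_V}$.

**Messages.** Let $p_V(x)$ be the partition function of $P'$ on $V$ with boundary states $x$. View it as a measure on $z_V$, normalized so that its mass averaged over $x$ is $1$. It equals $P'_{V,x}$ times a number in $[1/C,C]$. Changing one coordinate of $x$ changes it pointwise by a factor at most $1/\delta$. We have $p_V=p_{V'}*p_{V''}$, where $*$ takes the tensor product, sums over the state of the shared edge, and multiplies by a number in $[1/C,C]$.

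Put $\sigma_V=\mathsf E_Vp_V$. For $s\in\mathbb C$, define $F_V=p_V$ on single vertices, and otherwise
$$G_V=F_{V'}*F_{V''},\qquad F_V=\sigma_V+s\,(G_V-\sigma_V).\tag{5}$$
At $s=1$ we recover $p_V$. By nestedness and induction, $F_V$, $G_V$ and $p_V$ have the same image under $\varphi_V$. Hence $\mathsf E_VG_V=\sigma_V$, and the two terms in (5) are orthogonal on each fibre of $\varphi_V$.

**Positivity.** For a value $a$ of $\varphi_V$, define the Gram matrix
$$\Gamma^F_a(x,\tilde x)=\sum_{z:\varphi_V(z)=a}F_V(x)(z)\,\overline{F_V(\tilde x)(z)}\big/\hat P_V(z).$$
Define $\Gamma^G_a$ and $\Gamma^\sigma_a$ in the same way. With $t=|s|^2$,
$$\Gamma^F_a=\Gamma^G_a+(t-1)(\Gamma^G_a-\Gamma^\sigma_a),\qquad 0\preceq\Gamma^G_a-\Gamma^\sigma_a\preceq\Gamma^G_a.\tag{6}$$
Because $\hat r_V$ is a function of the children's statistics, each entry of $\Gamma_a^G$ is a positive combination of products of entries of the children's Gram matrices. In particular, all these matrices are real and depend only on $t$.

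Let $1\le t\le1+c/\log n$. We claim that, for a piece of height $j$, all entries of $\Gamma^F_a$ are positive, and changing one coordinate of $x$ or $\tilde x$ changes an entry by a factor at most
$$\delta^{-1}(1+C(t-1))^j\le2/\delta.$$
This holds for single vertices. It passes from the children to $\Gamma^G_a$, since each coordinate belongs to exactly one child. There are at most eight coordinates, so all entries of $\Gamma_a^G$ are comparable. By (6), passing to $\Gamma_a^F$ then changes each entry by a factor $1+O(t-1)$. This proves the claim.

Write $P'_V=\sum_xw_xp_V(x)$, where $w_x\ge0$ and $\sum_xw_x\ge c$. Put
$$u_V(t)=\Big\|(I-\mathsf E_V)\sum_xw_xF_V(x)\Big\|^2.$$
The claim gives the key inequality
$$\max_x\|F_V(x)\|^2\le C\Big\|\sum_xw_xF_V(x)\Big\|^2\le C\big(\|P'_V\|^2+u_V(t)\big).\tag{7}$$
Since $u_V$ is the squared norm of a polynomial in $s$ and depends only on $|s|$, averaging over circles shows that it is a polynomial in $t$ with nonnegative coefficients.

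**Exceptional pieces.** By Lemma 3 and (4), $\|P'_V\|\le C$ outside a set of $O^*(K)$ pieces. Close this set under ancestors, and let $W$ be a maximal piece outside it.

Consider the functions $e_V=(P'_V-\mathsf E_VP'_V)/\hat P_V$ for disjoint pieces $V\subseteq W$. Under $\hat P_W$, each has mean zero given $\varphi_V$ and the variables outside $V$. So they are orthogonal. Also $\|e_V\|^2=\langle P'_W/\hat P_W,e_V\rangle=u_V(1)$. Bessel's inequality gives $\sum_Vu_V(1)\le C$.

Put $\lambda=e^{-\sqrt{\log n}}$. It follows that there is an ancestor-closed set $\mathcal T$ of $O^*(K)$ pieces, containing no single vertex, outside which $\|P'_V\|\le C$ and $u_V(1)\le\lambda$.

**Interpolation.** Let $V\notin\mathcal T$ and $\tau\le c/\log n$. Suppose both children satisfy $u(e^\tau)\le1$. By (7) their messages have bounded norms, so $u_V(e^\tau)\le C$. By log-convexity,
$$u_V(e^{\vartheta\tau})\le\lambda^{1-\vartheta}C^\vartheta\le1\qquad\text{for }\vartheta=1-\log C/\sqrt{\log n}.$$
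Apply this along the $O(\log n)$ heights. We obtain $\gamma$ with $1/\gamma=O^*(1)$ such that $\|F_V(x)\|\le C$ for all $V\notin\mathcal T$ and $|s|\le e^\gamma$.

Combine the messages of the maximal pieces outside $\mathcal T$ by $*$. The result is a polynomial $F(s)$ with $F(1)=P'$ and $\|F(s)\|\le C^{|\mathcal T|+1}$ on $|s|\le e^\gamma$. By Cauchy's estimate, truncating at a degree $\ell=O^*(E)$ changes $F(1)$ by at most $e^{-E}$.

Finally, expand $F_V=(1-s)\sigma_V+s\,F_{V'}*F_{V''}$ recursively. Each splitting costs a factor $s$. So the truncated polynomial involves only products of at most $\ell+|\mathcal T|+1$ measures $\sigma_V(x)$, with total weight $n^{O(\ell+|\mathcal T|)}$. ∎

**Corollary 4 (Dimension).** For a network $P$ and $E\ge K$, there is a space of measures of dimension $e^{O^*(E)}$ that is within $e^{-E}$, in $\|\cdot\|_{2,P}$, of every network $K$-close to $P$.

*Proof.* Compute the normalized messages of $P$ along the hierarchy, rounding their logarithms to multiples of $n^{-A-2}$ after each use of $*$. Take these as the statistics $\varphi_V$. They have $n^{O(1)}$ values, and multiplicative errors accumulate additively in the logarithm. By (1), $r_V/\hat r_V=1+O(n^{-A-1})$, so $\hat P/P\in[1/2,2]$. The terms in Theorem 3 lie in the span of the $n^{O(k)}$ measures $\bigotimes_i\hat P_{V_i}(\,\cdot\mid\varphi_{V_i}=a_i)$, which do not depend on $P'$. ∎

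### 3.3 Low degree over nearly independent parts

Let $Q$ be a product measure over the parts of an arbitrary partition. Write $f=\sum_Jf_J$ for the Efron–Stein decomposition in $L^2(Q)$, indexed by sets $J$ of parts, and put $f^{>\ell}=\sum_{|J|>\ell}f_J$. We identify a set of parts with its union.

**Proposition 5.** Let $P$ and $P''$ be networks that are $K$-close to $Q$, and let $E\ge K$. There is $\ell=O^*(E)$ with the following properties.

(a) The density $f=P/Q$ satisfies $\|f^{>\ell}\|_2\le e^{-E}$.

(b) For each part $B$, we have $\big\|P-\sum_{|I|\le\ell}c_I\,P_{I\cup B}\otimes Q_{(I\cup B)^c}\big\|_{2,Q}\le e^{-E}$. Here $I$ ranges over sets of other parts, and $c_I$ depends only on $|I|$, $\ell$ and the number of parts.

(c) We have $\big\|P''-\sum_{|J|\le\ell}c'_J\,P''_J\otimes P_{J^c}\big\|_{2,Q}\le e^{-E}$.

In (b) and (c), the absolute values of the coefficients sum to $n^{O(\ell)}$.

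*Proof.* (a) For a set $R$ of parts, let $\pi_R$ exchange the coordinates in $R$ between two copies of the variables. Put $F_R=(f\otimes f)\circ\pi_R$. This is the density, relative to $Q\otimes Q$, of a network that is $K$-close to $P\otimes P$.

Apply Corollary 4 to $P\otimes P$ with error $e^{-E'}$, and restrict to the set $\{F_\emptyset\le e^{E'}\}$. Its complement has $Q\otimes Q$-measure at most $e^{-E'}$. We obtain a subspace of $L^2(Q\otimes Q)$ of dimension $D=e^{O^*(E')}$ whose distance from every $F_R$ is at most
$$\varepsilon=e^{-E'/2}+\|F_\emptyset\|_4\,e^{-E'/4}.$$
Let $\Pi$ be the projection onto it.

Put $m=\|f^{>\ell}\|_2^2$ and $g_R=(f^{>\ell}\otimes1)\circ\pi_R$. Then $\langle F_R,g_R\rangle=m$, and
$$\langle g_R,g_{R'}\rangle=\sum_{|J|>\ell}\|f_J\|_2^2\,\mathbf 1\{J\cap(R\triangle R')=\emptyset\}.$$
For independent uniform $R,R'$, this has second moment at most $m^22^{-\ell}$. So the operator $\mathbb E\,g_R\otimes g_R$ has Hilbert–Schmidt norm at most $m2^{-\ell/2}$, and $\mathbb E\|\Pi g_R\|_2^2\le\sqrt D\,m2^{-\ell/2}$. Therefore
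$$\sqrt m\le\varepsilon+\|F_\emptyset\|_2\,(D2^{-\ell})^{1/4}.$$
Choose $E'=O^*(E)$, and then $\ell$.

(b) Project onto the components that involve at most $\ell$ parts other than $B$. Write the projection in terms of conditional expectations by inclusion–exclusion.

(c) By (a), the components of $f$ and $f''=P''/Q$ at level $j$ have norm at most $e^{O^*(K)-\gamma j}$, where $\gamma\le1$ and $1/\gamma=O^*(1)$. Let $\Phi(x)$ be the integral over the second copy of
$$\prod_b(1-x+x\pi_b)\,(f\otimes f'').$$
Then $\Phi(0)=f$ and $\Phi(1)=f''$. On components involving $j$ parts, the operator has norm at most $\max(1,|1-2x|)^j$. Hence $\|\Phi\|_2\le e^{O^*(K)}$ on the disc $|1-2x|\le e^{\gamma/2}$.

Let $\omega$ be a Möbius map from the unit disc onto this disc, with $\omega(0)=0$. Then $|\omega^{-1}(1)|\le1-c\gamma^2$. So the Taylor polynomial of $\Phi\circ\omega$ of some degree $\ell=O^*(E)$, evaluated at $\omega^{-1}(1)$, is within $e^{-E}$ of $f''$. It involves only the coefficients of $x^j$ in $\Phi$ with $j\le\ell$. These are combinations of the densities of $P''_J\otimes P_{J^c}$ with $|J|\le j$, of total weight at most $(2n)^j$. Since $|\omega|\le2$, the weight bound follows. ∎

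## 4 Finding the Cuts

In this section and the next we are given samples from a network $P$, and estimates of all its marginals on request. Running times count each use of an estimate as one step.

Call a set $D$ *$(R,\eta)$-thin* if $P$, viewed as a matrix indexed by $z_D$ and $z_{D^c}$, is within $\eta$ in $\ell^1$ of a matrix of rank $R$. Put $d=q^4$.

**Proposition 6 (Partitions).** From estimates with error $e^{-O^*(E)}$, one can compute in time $e^{O^*(E)}$ a list of partitions with the following property. For each $U$ with $|\partial U|\le4$, the list contains a partition $\mathcal P_U$, and:

(a) $U$ is a union of parts of $\mathcal P_U$;

(b) the common refinement of any $j\le n$ partitions $\mathcal P_U$ is $O^*(j^C)$-soft, with a bound that does not depend on $E$;

(c) each part of $\mathcal P_U$ is $(d^2,e^{-E})$-thin.

### 4.1 The merging algorithm

An *ordering* of a partition with bound $\beta$ is a linear order on its parts, with first part $X$ and last part $Y$, together with functions $f(Z_X),g(Z_Y)\in\mathbb R^\rho$ of norm at most $\beta$, where $\rho\le d$. It defines the vector- and matrix-valued measures
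$$\Lambda(A)=\mathbb E[g;Z_A=\cdot\,],\qquad\Lambda'(B)=\mathbb E[f;Z_B=\cdot\,],\qquad M(G)=\mathbb E[fg^\top;Z_G=\cdot\,].$$
Here $A$ avoids $Y$, $B$ avoids $X$, and $G$ avoids both.

A disjoint pair $(A,B)$ is *$\varepsilon$-split* if $\|P_{A\cup B}-\Lambda(A)^\top\Lambda'(B)\|_1\le\varepsilon$. This property passes to subsets of $A$ and $B$. Integrating against $f$ or $g$ gives two rules, each with error $\beta\varepsilon$:
$$\begin{aligned}(X\cup G,B)\ \varepsilon\text{-split}&\ \Longrightarrow\ \Lambda'(G\cup B)\approx M(G)\Lambda'(B),\\(A,G\cup Y)\ \varepsilon\text{-split}&\ \Longrightarrow\ \Lambda(A\cup G)^\top\approx\Lambda(A)^\top M(G).\end{aligned}\tag{8}$$

The ordering is *$(k,\varepsilon)$-valid* if $(A,B)$ is $\varepsilon/\beta^2$-split whenever $A$ lies before a gap in the order, $B$ lies after it, and together they meet at most $k$ parts besides $X$ and $Y$.

**Lemma 7.** Let $k_1,k_2\le n$ and $\varepsilon_2\le\varepsilon_1\le1/n$. From estimates with error $e^{-O^*(\log1/\varepsilon_2)}$, one can list $n^{O(k_1+k_2)}$ partitions, in time polynomial in this number and in the inverse of that error. Each $U$ with $|\partial U|\le4$ is a union of parts of a listed partition that has, for $i=1,2$, a $(k_i,\varepsilon_i)$-valid ordering with $\log\beta=O^*(\log1/\varepsilon_i)$.

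*Proof.* We describe the algorithm for one pair $(k,\varepsilon)$. For two pairs, run two copies on the same evolving partition, each with its own $X$, $Y$ and $\rho$.

*The test.* By Lemma 2, if $A\subseteq U$ and $B\subseteq U^c$, then $r_{A,B}\le C_0$ and $r_{A,B}$ has rank at most $d$. For any disjoint $A,B$, put $\bar r=\min(r_{A,B},C_0)$ and
$$e_\rho(A,B)=1-\mathbb E\,\bar r+\mathbb E\Big[\det\big(\bar r(a_i,b_j)\big)_{i,j\le\rho+1}^2\Big],$$
where the arguments are drawn independently from $P_A$ and $P_B$. Let $s_1\ge s_2\ge\cdots$ be the singular values of $\bar r$ as an operator from $L^2(P_B)$ to $L^2(P_A)$. By the Cauchy–Binet formula, the last expectation is $((\rho+1)!)^2$ times the elementary symmetric function of degree $\rho+1$ in the $s_j^2$.

Set $\eta_0=1$ and $\eta_\rho=\varepsilon^2(\eta_{\rho-1}/2)^{C\log n}$, so that $\log(1/\eta_d)=O^*(\log1/\varepsilon)$. The integrands are bounded, so we can estimate $e_\rho$ within $\eta_\rho$. The pair $(A,B)$ *passes* if the estimate is at most $2\eta_\rho$.

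*The moves.* Start with singleton parts, with $\rho=1$, and with two dummy unobserved vertices as $X$ and $Y$. A *tuple* consists of $X$, $Y$ and at most $k$ other parts. A *cut* of a tuple is a division of its parts into $(A,B)$ with $X\subseteq A$ and $Y\subseteq B$. There are two moves.

- **Raise.** Choose a cut of a tuple. Merge $A$ into a single part $X$ and $B$ into a single part $Y$, and increase $\rho$ by one.
- **Merge.** Draw an arrow $a\to b$ if some tuple containing both parts has no passing cut with $a\subseteq A$ and $b\subseteq B$. Merge each strongly connected component.

We try every way of inserting at most $d$ raises into the sequence of merges. We output the partition when no raise remains and the arrows form no cycle.

*The right run.* Regard the dummy $X$ as inside $U$ and the dummy $Y$ as outside. Consider the run that raises whenever the cut induced by $U$ on some tuple fails the test, using that cut, and merges otherwise.

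After such a raise, $s_\rho(r_{X,Y})\ge c\sqrt{\eta_{\rho-1}}$ for the new value of $\rho$. In particular $\rho\le d$. This bound persists as $X$ and $Y$ grow, because conditional expectation is a contraction. When the run merges, all induced cuts pass, so no arrow leads from inside $U$ to outside. Hence $U$ remains a union of parts.

At the end, order the parts so that $a\to b$ implies that $b$ precedes $a$. Then $X$ is first and $Y$ is last. Let $s=s_\rho(r_{X,Y})$. Take for $g$ the top $\rho$ right singular functions of $r_{X,Y}$. Take for $f$ the corresponding left singular functions, each divided by its singular value. Both are bounded by $\beta=C/s^2$.

*Passing cuts are split.* Let $(A,B)$ pass. Then $\mathbb E|r_{A,B}-\bar r|\le3\eta_\rho$. Viewing kernels as operators, we have $f^\top r_{A,B}\,g=I$. It follows that $s_\rho(\bar r)\ge s/2$.

By the determinant bound, $\bar r$ is within $Cs^{-\rho}\sqrt{\eta_\rho}$, in Hilbert–Schmidt norm, of an operator $N$ of rank $\rho$. The matrix $f^\top Ng$ is close to $I$, so
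$$N=Ng\,(f^\top Ng)^{-1}f^\top N.$$
Substituting $r_{A,B}$ for $N$ shows that $(A,B)$ is $\beta^C\sqrt{\eta_\rho}$-split.

*Unions and intersections.* Let $(A_1,B_1)$ and $(A_2,B_2)$ be $\varepsilon'$-split cuts of one tuple. Put $G=A_2\setminus A_1$ and $B=B_1\cap B_2$. The pairs $(X\cup G,B)$ and $(A_1,G\cup Y)$ are $\varepsilon'$-split. By (8), the marginal on the tuple is approximately
$$\Lambda(A_1)^\top\Lambda'(G\cup B)\approx\Lambda(A_1)^\top M(G)\Lambda'(B)\approx\Lambda(A_1\cup A_2)^\top\Lambda'(B).$$
So $(A_1\cup A_2,B)$ is $3\beta^2\varepsilon'$-split. Intersections are handled symmetrically.

Finally, let $(A,B)$ be the cut of a tuple at a gap in the order. For parts $a\subseteq A$ and $b\subseteq B$ there is no arrow $a\to b$. So some passing cut $(A_{ab},B_{ab})$ has $a\subseteq A_{ab}$ and $b\subseteq B_{ab}$. Then $A=\bigcup_a\bigcap_bA_{ab}$. Evaluate this expression with binary operations of depth $O(\log n)$. The resulting error is $\beta^{O(\log n)}\sqrt{\eta_\rho}$, which is at most $\varepsilon/\beta^2$ by the choice of $\eta_\rho$. ∎

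### 4.2 Valid orderings are soft

**Lemma 8.** There are $k_1$ and $\varepsilon_1$, both $k_1$ and $\log(1/\varepsilon_1)$ being $O^*(1)$, with the following property. Suppose that $\mathcal P_1,\dots,\mathcal P_j$, with $j\le n$, have $(k_1,\varepsilon_1)$-valid orderings with $\log\beta=O^*(1)$. Then their common refinement is $O^*(j^C)$-soft.

*Proof.* Total correlations refer to the common refinement. Root $T$, and repeatedly remove a minimal rooted subtree with $\mathrm{TC}>1$. Each removed component has $\mathrm{TC}\le C$, and the remainder has $\mathrm{TC}\le1$. We must bound the number $t$ of removed components. At least $t/2$ of them have at most three boundary edges. Let $V$ be one of these.

*A witness in each component.* By the chain rule, $\mathrm{TC}(V)$ is a sum of at most $n$ terms $I(Z_A;Z_B)$. Each term is specified by an index $i$, a part $D$ of the common refinement of $\mathcal P_1,\dots,\mathcal P_{i-1}$, and a part $b\in\mathcal P_i$. We have $B=V\cap D\cap b$, and $A$ is the portion of $V\cap D$ that precedes $b$ in the $i$-th order. Put
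$$w(z_B)=\|P(X_{\partial V}\mid z_B)-P(X_{\partial V})\|_1+1/n.$$
By (3) and Pinsker's inequality, $\sum_B\mathbb E\,w^2\le C$ for each $i$.

By Lemma 3, $r_{A,B}$ has norm $e^{O^*(1)}$ in $L^4(P_A\otimes P_B)$. So we can fix $\zeta$, with $\log(1/\zeta)=O^*(1)$, such that any event of probability less than $\zeta$ contributes at most $n^{-2}$ to $\mathbb E(r_{A,B}-1)^2$.

Put $\gamma=c/\sqrt j$, and call $(A,B)$ *loud* if
$$(P_A\otimes P_B)\big(|r_{A,B}-1|>\gamma w\big)\ge\zeta.\tag{9}$$
If no pair were loud, then $I(Z_A;Z_B)\le\mathbb E(r_{A,B}-1)^2$ would give $\mathrm{TC}(V)\le Cj\gamma^2+1/n<1$. So $V$ has a loud pair. At least $t/2j$ components have a loud pair with the same index $i$.

*Distant witnesses.* Let $m=O^*(1)$ be fixed below. Choose $\ell=O(\log(m/\gamma))$ so that the factor $C\theta^\ell$ in Lemma 2(b) is at most $\gamma/(8\sqrt m)$. Each of our components is within distance $\ell$ of at most $C2^\ell$ others. So either $t=O^*(j^C)$, as required, or there are $m$ components at mutual distances at least $\ell$, with loud pairs $(A_s,B_s)$. Assume the latter. Number the pairs by the position of the part containing $B_s$. Then $A_s$ precedes $B_u$ whenever $s\le u$.

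For $s\le u$, partition $A_s\cup B_u$ into $B_u$ and the intersections of $A_s$ with the parts of $\mathcal P_i$. This partition has $\mathrm{TC}\le C$. Apply Lemma 4 and Proposition 5(b) with error $\zeta^2n^{-8}$. The degree is some $k_0=O^*(1)$, and the coefficients do not depend on $u$.

Take $k_1=k_0+1$ and $\varepsilon_1=\zeta^2n^{-Ck_1}$. These choices do not depend on $\beta$, $j$ or $m$. By validity, each marginal $P_{I\cup B_u}$ in the expansion may be replaced by $\Lambda(I)^\top\Lambda'(B_u)$. We obtain functions $\lambda_s(z_{A_s})$ and $\lambda'_u(z_{B_u})$, with values in $\mathbb R^\rho$, such that
$$\mathbb E_{P_{A_s}\otimes P_{B_u}}\big|r_{A_s,B_u}-\lambda_s\cdot\lambda'_u\big|\le2\zeta^2n^{-8},\qquad\mathbb E|\lambda_s|\le e^{O^*(1)},\qquad|\lambda'_u|\le\beta.$$

Sample the pairs $(z_{A_s},z_{B_s})$ independently, each from the product measure conditioned on the event in (9). With positive probability, all the approximations above hold within $n^{-4}$ and all $|\lambda_s|$ are $e^{O^*(1)}$. Fix such an outcome. The vectors $a_s=(\lambda_s,-1)$ and $b_u=(\lambda'_u,1)/(\gamma w(z_{B_u}))$ have norms $e^{O^*(1)}$. By (9) and Lemma 2(b),
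$$|a_u\cdot b_u|\ge\tfrac12,\qquad|a_s\cdot b_u|\le\frac1{4\sqrt m}\quad(s<u).$$

*Dimension bound.* Put $\xi=1/(16\max_u|b_u|^2)$ and $\Sigma_u=\xi I+\sum_{s<u}a_sa_s^\top$. Then $b_u^\top\Sigma_ub_u\le1/8$, so $a_u^\top\Sigma_u^{-1}a_u\ge2$ by Cauchy–Schwarz. Thus $\det\Sigma_u$ at least doubles at each step, and
$$2^m\le\big(1+m\max_s|a_s|^2/\xi\big)^{d+1}.$$
This fails for a sufficiently large $m=O^*(1)$. ∎

### 4.3 Proof of Proposition 6

Apply Lemma 7 with $(k_1,\varepsilon_1)$ from Lemma 8. This gives (a) and (b), whatever the second pair is. By Lemma 4, $P$ is $1$-close to the product of its marginals over $\mathcal P_U$.

Fix a part $b$, and apply Proposition 5(b) with $B=b$, error $e^{-E}/2$ and degree $\ell=O^*(E)$. Take $k_2=\min(\ell+1,n)$ and $\varepsilon_2=\min(\varepsilon_1,e^{-E}n^{-Ck_2})$, and use the second ordering.

Suppose $b\ne X,Y$. Divide each $I$ into the parts $I_-$ before $b$ and the parts $I_+$ after it. By validity and (8), $P_{I\cup b}$ is within $2\varepsilon_2$ of $\Lambda(I_-)^\top M(b)\Lambda'(I_+)$. So, up to error $e^{-E}$, $P$ depends on $z_b$ linearly through the entries of $M(b)$, of which there are at most $d^2$. For $b=X$ or $b=Y$, use $\Lambda(X)$ or $\Lambda'(Y)$ instead. This proves (c). ∎

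## 5 Features for the Hidden States

**Proposition 9 (Features).** From samples of a network $P$ and estimates of its marginals with error $e^{-O^*(E)}$, one can compute a list of functions with the following property. For every network $P'$ that is $E$-close to $P$, the density $P'/P$ is within $e^{-E}$, in $L^{4/3}(P)$, of a linear combination of them. The running time, the size of the list, the functions and the coefficients are all bounded by $\exp(O^*(E^C))$.

The required error has logarithm linear in $E$. This is what makes the recursion of Section 6 possible.

The construction uses a number $\tau_0$ with $\log(1/\tau_0)=O^*(E)$, chosen at the end.

### 5.1 Cells

Call a piece *selected* if it is a single vertex or its depth is a multiple of $\lceil\sqrt{\log n}\rceil$. Its *level* is the number of its selected proper ancestors. All levels are less than some $h=O(\sqrt{\log n})$. Put $\tau_j=\tau_0^{10^j}$, so that $\log(1/\tau_j)=O^*(E)$ for $j\le h$.

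The *cells* of a selected piece $V$ are the parts, contained in $V$, of the common refinement of the partitions $\mathcal P_U$ over selected $U\supseteq V$. They form an $O^*(1)$-soft partition of $V$. Each is a union of cells of selected pieces at the next level, unless $V$ is a single vertex.

**Lemma 10.** If $B$ is $(R,\eta)$-thin and $B'$ is $(R',\eta)$-thin, then $B\cap B'$ is $(RR',CR\sqrt\eta)$-thin.

*Proof.* Let $y=z_{B^c}$. With probability at least $1-2\sqrt\eta$, the law $P(\cdot\mid y)$ has two properties. It is within $\sqrt\eta$ of a fixed $R$-dimensional space, and it is within $\sqrt\eta$ of a matrix of rank $R'$ across $(B\cap B',B\setminus B')$.

Among these $y$, choose at most $R$ whose approximants in that space span maximal volume. By Cramer's rule, every other such $P(\cdot\mid y)$ is within $(R+1)\sqrt\eta$ of a combination of the chosen laws, with coefficients in $[-1,1]$. Replace each chosen law by its approximation of rank $R'$. The resulting functions of $z_{B\cap B'}$ lie in a space of dimension $RR'$. ∎

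Since $2^h$ and $R:=d^{2h}$ are $O^*(1)$, we can apply Proposition 6 with a parameter $O^*(E)$ large enough that all cells are $(R,\tau_h^{5})$-thin.

### 5.2 Labels

Let $D$ be a cell at level $j$, and put $\tau=\tau_j$. For configurations $z,z'$ on $D$, let
$$\mathrm{dist}(z,z')=\|P(Z_{D^c}\mid z)-P(Z_{D^c}\mid z')\|_1.$$
We construct a *label* $\psi_D(z)$, with $e^{O^*(E)}$ values, such that outside an exceptional set of probability at most $\tau$,
$$\psi_D(z)=\psi_D(z')\Rightarrow\mathrm{dist}(z,z')\le5\tau,\qquad\mathrm{dist}(z,z')\le\tau^5\Rightarrow\psi_D(z)=\psi_D(z').\tag{10}$$
For single-vertex pieces, the label is the symbol itself.

Draw $N=(C/\tau)^{R+3}$ centres independently from $P_D$, and a radius uniformly from $[\tau,2\tau]$. Label $z$ by the first centre whose estimated distance from $z$ is at most the radius, or by a default value if there is none.

The distance equals $\mathbb E_y|r_{D,D^c}(z,y)-r_{D,D^c}(z',y)|$, and this ratio has bounded moments of size $e^{O^*(1)}$ by Lemma 4. So, by truncating the estimated ratio and averaging over samples $y$, we obtain all $N$ distances within $\tau^5$, except with probability $\tau^3$ over $z$ and the centres.

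By thinness, all but a $\tau^3$ fraction of $P_D$ is covered by $(C/\tau)^R$ sets of diameter $\tau/2$. So a random $z$ has no centre within $\tau/2$ with probability at most $2\tau^3$.

Call $z$ unstable if the first centre within the radius plus $2\tau^5$ is not within the radius minus $2\tau^5$. For the $i$-th closest centre to cause this, it must be drawn first among the $i$ closest, and its distance must be within $2\tau^5$ of the radius. So instability has probability at most $4\tau^4(1+\log N)\le\tau^3$.

Outside these three events, (10) holds. By Markov's inequality, the construction succeeds with probability at least $1/2$. The algorithm does not know the cells. It repeats the construction $n$ times, for every level and every intersection of at most $h$ listed parts. We fix one successful label for each cell.

### 5.3 The labels are nearly nested

Let $\mathsf S_D$ resample $z_D$ from $P_D$ given $\psi_D$. By (10),
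$$\|P-\mathsf S_DP\|_1=\mathbb E\,\|P(Z_{D^c}\mid Z_D)-P(Z_{D^c}\mid\psi_D)\|_1\le C\tau_j.\tag{11}$$
These operators are $\ell^1$ contractions, so the errors add when several disjoint cells are resampled.

Resample all the next-level cells inside $D$. By (11), $P(Z_{D^c}\mid Z_D)$ is within $Cn\tau_{j+1}$, on average, of a law determined by their labels. Predict $\psi_D$ by the label of any nonexceptional configuration whose conditional law is within $\tau_j^5/2$ of that law. By (10) and Markov's inequality, the prediction is wrong with probability at most $2\tau_j$.

Let $\psi_V$ be the vector of labels of the cells of a selected piece $V$. For other pieces put $\psi_V=(\psi_{V'},\psi_{V''})$. Let $\mathsf S_V$ resample all the cells involved in $\psi_V$. Define nested statistics $\varphi_V$ from the bottom up, by applying the prediction rule at selected pieces and forming pairs elsewhere. Then $\varphi_V=\psi_V$ for all $V$, except with probability $n^C\tau_0$.

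The measure $\mathsf S_{V'}\mathsf S_{V''}P_V$ equals $\mathsf S_{V'}P_{V'}\otimes\mathsf S_{V''}P_{V''}$ times a bounded function of $(\psi_{V'},\psi_{V''})$. With (11), this shows that $r_V$ is within $n^C\tau_0$ in $L^1$ of a function of $(\varphi_{V'},\varphi_{V''})$. So the defect is at most $n^C\tau_0$.

By (4) and (11), the law of $(Z_V,\varphi_V)$ under $\hat P_V$ is within $n^C\tau_0$ of the law of $(Z_V,\psi_V)$ under $\mathsf S_VP_V$. Thus the resampling kernels of $\mathsf E_V$ and $\mathsf S_V$ differ by at most $n^C\tau_0$ on average under $P$. By Cauchy–Schwarz, for any probability measure $\mu$ on $z_V$,
$$\|\mathsf E_V\mu-\mathsf S_V\mu\|_1\le n^C\sqrt{\tau_0}\,\|\mu\|_{2,P_V}.\tag{12}$$

### 5.4 Proof of Proposition 9

Apply Theorem 3 to these statistics. By (4), its error is also small in $\|\cdot\|_{3/2,P}$. At a piece that is not selected, $\varphi_V$ is a pair, so $\sigma_V=\sigma_{V'}*\sigma_{V''}$. We may therefore assume that all the pieces $V_i$ are selected. The bound $k$ remains $O^*(E)$.

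It suffices to approximate each term within $e^{-2k}$, where we take $k\ge2E$. A term is $\mathsf EP''$, where $P''=\bigotimes_iP'_{V_i,x_i}$ and $\mathsf E=\bigotimes_i\mathsf E_{V_i}$. By Lemma 2(a), the network $P''$ is within a factor $C^k$ of $P'$. The cells of the $V_i$ together form an $O^*(k)$-soft partition. Let $Q$ be the product of the marginals of $P$ over these cells. Then $P$, $P''$ and $Q$ are mutually $k$-close.

Apply Proposition 5(c), and then the operator $\mathsf S=\prod_i\mathsf S_{V_i}$, which is a contraction for $\|\cdot\|_{2,Q}$. For some $\ell=O^*(E)$,
$$\Big\|\mathsf SP''-\sum_{|J|\le\ell}c'_J\,(F_JQ_J)\otimes\mathsf SP_{J^c}\Big\|_{3/2,P}\le e^{-3k}.\tag{13}$$
Here $F_J=\mathsf SP''_J/Q_J$ is a function of the labels of the cells in $J$. Neither $k$ nor $\ell$ depends on $\tau_0$, by Proposition 6(b).

Now replace $\mathsf SP''$ by $\mathsf EP''$, and each $\mathsf SP_{J^c}$ by $P_{J^c}$. By (11) and (12), each replacement has $\ell^1$ error at most $e^{O^*(k)}\sqrt{\tau_0}$.

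All the measures involved have $\|\cdot\|_{3/2,P}$ norm $e^{O^*(k)}$. For $\mathsf EP''$ this follows from (4), since $\mathsf E$ is an orthogonal projection relative to $\bigotimes_i\hat P_{V_i}$, which is within a factor $C^k$ of $\hat P$. The densities of the others relative to $Q$ are products of at most two conditional expectations of $P''/Q$ and $P/Q$. By interpolation, each replacement has error at most $e^{O^*(k)}\tau_0^{c}$ in $\|\cdot\|_{4/3,P}$. Choose $\tau_0$ so that these errors, multiplied by $\sum_J|c'_J|=n^{O(\ell)}$, are at most $e^{-3k}$.

We have now approximated the density of the term by $\sum_Jc'_JF_JR_J$, where
$$R_J=(Q_J\otimes P_{J^c})/P.$$
Both $F_J$ and $R_J$ have every fixed moment $e^{O^*(k)}$ under $P$. So we may truncate them at a height $H=e^{O^*(E)}$, with negligible error. We may then replace $\min(R_J,H)$ by the function $\min(\tilde R_J,H)$ computed from estimates with error $e^{-O^*(E)}$.

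The list consists of the functions
$$\min(\tilde R_J,H)\prod_{D\in J}\mathbf 1\{\psi_D=a_D\}.$$
Here $J$ ranges over families of at most $\ell$ disjoint candidate cells, with all choices of their label maps and of the values $a_D$. Its size is $\exp(O^*(E^2))$. ∎

## 6 Proof of Theorem 1

### 6.1 Learning from a soft partition

**Lemma 11.** Suppose we are given samples from a network $P$, a $K$-soft partition, and $E\ge K$. Suppose we also have estimates, with error $e^{-O^*(E)}$, of the marginals on subsets of single parts. Then we can estimate $P$ with error $e^{-E}$ in time $\exp(O^*(E^C))$.

*Proof.* Put $Q=\bigotimes_bP_b$ and $f=P/Q$. By Lemma 4, each fixed moment of $f$ is $e^{O^*(K)}$. Let $\varepsilon=e^{-O^*(E)}$ be chosen later.

*Approximating $f$.* Fix a part $b$, and view $f$ as a kernel $f(z_b,y)$ with $y\sim Q_{b^c}$. For any $E'=O^*(E)$, outside a set of $y$ of probability $e^{-E'}$, the function $f(\cdot,y)$ has mean at least $e^{-O^*(E)}$ and $L^2$ norm at most $e^{O^*(E)}$. For such $y$ it is a multiple of the density of the network $P(Z_b\mid y)$, which is $E$-close to $P_b$ by Hölder's inequality and Lemma 3. The other $y$ contribute negligibly in $L^2$, by the fourth moment bound.

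By Corollary 4, the kernel is therefore within $\varepsilon$, in Hilbert–Schmidt norm, of rank $D=e^{O^*(E)}$. Centre it in $z_b$, and let $u_1,\dots,u_N$ be the singular functions of $z_b$ whose singular values are at least $\varepsilon/\sqrt D$. Then $N=e^{O^*(E)}$. Projecting the variable $z_b$ onto the span of $1,u_1,\dots,u_N$ changes $f$ by at most $2\varepsilon$ in $L^2(Q)$.

Each $u_j$ is an average of the centred functions $f(\cdot,y)$ against a weight of $L^2$ norm at most $\sqrt D/\varepsilon$. Apply Proposition 9 to $P_b$, with a large enough parameter $O^*(E)$. We find combinations $\tilde u_j$ of the constant $1$ and the listed functions such that $\sum_j\|\tilde u_j-u_j\|_{4/3}\le\varepsilon$.

Truncate $f$ by Proposition 5(a), and apply the projections for all parts. Up to error $3n\varepsilon$, this expresses $f$ as a polynomial of degree $O^*(E)$ in the $u_j$. It is multilinear across parts and has $L^2$ norm at most $\|f\|_2$.

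Substitute $\tilde u_j$ for $u_j$, and group the error terms by the set $J$ of parts in which a difference $\tilde u_j-u_j$ appears. By pointwise Cauchy–Schwarz and independence, each group has $L^{4/3}(Q)$ norm at most $\varepsilon^{|J|}\|f\|_2$. So $f$ is within $\varepsilon'=6n\varepsilon\|f\|_2$, in $L^{4/3}(Q)$, of a combination of products of $O^*(E)$ listed functions. The number of such products, their sup norms and the coefficients are all $\exp(O^*(E^C))$.

*Fitting.* Let $M=e^{O^*(E)}$. Let $\Psi$ be a convex function with $\Psi'(u)=u$ for $|u|\le M$, and $\Psi'(u)=M^{2/3}u^{1/3}$ otherwise. Minimize
$$\mathcal L(p)=\mathbb E_Q\Psi(p)-\mathbb E_Pp$$
over the combinations $p$ just described. We can sample from $Q$ by assembling independent samples from $P$. So stochastic gradient descent solves this convex problem within $\varepsilon$ in the allowed time.

Over all functions, the minimizer is $p^*=(\Psi')^{-1}(f)$. It equals $f$ where $f\le M$, and $f^3/M^2$ elsewhere. Since $\Psi'$ is $\tfrac13$-Hölder with constant $CM^{2/3}$, our approximation $p$ of $f$ satisfies
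$$\mathcal L(p)-\mathcal L(p^*)\le CM^{2/3}\,\mathbb E_Q|p-p^*|^{4/3}\le CM^{2/3}(\varepsilon')^{4/3}+C\,\mathbb E_Qf^4/M^2.$$
Conversely, for any $p$, let $\bar p$ be its truncation to $[0,M]$. Then
$$\mathcal L(p)-\mathcal L(p^*)\ge\tfrac12\,\mathbb E_Q\big[(\bar p-f)^2;f\le M\big].$$
Choose $M$ large and then $\varepsilon$ small. The computed solution then has $\mathbb E_Q|\bar p-f|\le e^{-E}/10$.

Return the distribution proportional to $\bar p\cdot\bigotimes_b\tilde P_b$, where $\tilde P_b$ is an estimate of $P_b$ with error $e^{-E}/(10nM)$. It can be sampled by rejection, and its normalizing constant can be estimated by sampling. ∎

### 6.2 The recursion

By Lemma 1, it suffices to learn a network. Put $L=n^a$ for a small constant $a>0$, and let $E\ge L^{C_1}$ for a large constant $C_1$ that does not depend on $a$. We estimate the marginal on any set $A$ of at most $m$ observed vertices, with error $e^{-E}$.

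If $m\le L$, use the empirical distribution. Otherwise, assume recursively that we can estimate marginals on at most $m/L$ vertices with error $e^{-O^*(E)}$.

Call a partition *good* if it is $O^*(L^C)$-soft and each part has at most $m/L$ observed vertices. Add the vertices of $A$ one at a time, and let $A_t$ consist of the first $t$. We maintain a list of $e^{O^*(L)}$ partitions of $A_t$ into parts of at most this size, at least one of which is good. The step from $t$ to $t+1$ has two stages.

1. **Learn.** Add the new vertex to every listed partition as a singleton. This raises total correlations by at most $\log q$. To estimate the marginal on a set $B\subseteq A_{t+1}$, run Lemma 11 with each listed partition restricted to $B$, abandoning runs that exceed the time bound. Choose among the outputs by minimum distance selection [DL01]. This procedure returns a candidate whose error is at most a constant times the least error plus $\varepsilon$, in time polynomial in $1/\varepsilon$ and the number of candidates.

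2. **Compress.** Use these estimates to run Proposition 6 on $P_{A_{t+1}}$ with parameter $1$. The new list consists of all common refinements of $O(L)$ of its partitions whose parts have at most $m/L$ observed vertices.

The new list contains a good partition. Indeed, there are $O(L)$ edges of $T$ whose removal leaves at most $m/L$ vertices of $A$ in each component. Take one side $U$ of each edge. By Proposition 6(a,b), the common refinement of the partitions $\mathcal P_U$ is good. The softness bound is the same at every step, so it does not deteriorate with $t$. At the last step, stage 1 gives the estimate of $P_A$.

Each level of the recursion uses $\exp(O^*(E^C))$ operations and calls to the next level. It multiplies $E$ by $n^{o(1)}$. There are $O(1/a)$ levels. Starting from $E=L^{C_1}$, the total time is therefore $\exp(O^*(n^{aC_2}))$, where $C_2$ does not depend on $a$. The same bound holds for sampling from and evaluating the output. Assume $\alpha<1$, and choose $a$ with $aC_2<\alpha$.

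Each sampling step uses fresh samples and can be made to fail with probability at most $2^{-n}$. A union bound gives the stated confidence. Only boundedly many factors $n^{o(1)}$ enter the algorithm, and it may replace them, in the order in which they were chosen, by sufficiently small fixed powers of $n$. This proves Theorem 1. ∎

## 7 Concluding Remarks

We have shown that latent models of bounded degree and treewidth with bounded interactions are learnable in time $\exp(O(n^\alpha))$ for every $\alpha>0$, without rank or identifiability assumptions. The algorithm is not practical, and its output is not a tree model. Three questions remain.

- Is quasi-polynomial time enough? This would match the statistical query bound of Section 1.2 up to the power of the logarithm. Our factors $n^{o(1)}$ come from Lemma 3, from the interpolation in Theorem 3, and from the ranks of the cells. Our recursion also has only constant depth.
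- Can one output a latent tree model within the same time?
- The constants deteriorate as $\delta\to0$, as the parity example suggests they must. What is the complexity when $\delta=n^{-c}$?
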